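\documentclass[12pt]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\CL}[1]{\left\lceil #1 \right\rceil}
\newcommand{\FL}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}

\title{A Sharp Hall Condition for List-Distinguishing\\ Cartesian Products with a Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph is {\it distinguishing} if no automorphism other than the identity preserves it. Ferrara, F\"uredi, Jahanbekam and Wenger showed that $K_n\Box K_m$ has such a coloring from arbitrary lists of size $k$ when $n<m\le k^n(1-o(1))$. The exact range of $m$ follows from a recent theorem of Lei, Wang and Zhao. We replace the upper bound on $m$ by a condition on the lists. If the lists, all of size at least $k$, satisfy Hall's condition for giving the $m$ copies of $K_n$ different colorings, with a surplus of $\CL{\log_k n}+1$, then they permit a distinguishing coloring. We find the least surplus that suffices, for all $n,k\ge2$ and with any connected graph in place of $K_n$. We also prove the conjecture of Ferrara et al.\ on multinomial coefficients, and we construct an infinite graph whose list-distinguishing number exceeds its distinguishing number.
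\end{abstract}

\section{Introduction}

Call a coloring of the vertices of a graph $G$ \textit{distinguishing} if it is preserved by no nontrivial automorphism. Albertson and Collins~\cite{AC} defined the \textit{distinguishing number} $D(G)$ as the least number of colors in such a coloring. Suppose now that each vertex $v$ has a finite list $L(v)$ of allowed colors. A coloring that respects the lists is an \textit{$L$-coloring}. The \textit{list-distinguishing number} $D_\ell(G)$ is the least $k$ such that a distinguishing $L$-coloring exists whenever all lists have at least $k$ colors. Identical lists show that $D_\ell(G)\ge D(G)$. Ferrara, Flesch and Gethner~\cite{FFG}, who introduced this parameter, asked the following.

\begin{question}\label{q:FFG}
Can $D_\ell(G)$ be strictly larger than $D(G)$?
\end{question}

Equality was first established for particular classes, among them graphs with dihedral automorphism group~\cite{FFG}, forests~\cite{FGHSW} and interval graphs~\cite{IW}. Ferrara, F\"uredi, Jahanbekam and Wenger~\cite{FFJW} obtained it for most products of two large cliques. They conjectured that it holds for all products of two cliques, and they made a second conjecture about the coefficients of a polynomial arising in their proof.

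In November 2026, Lei, Wang and Zhao~\cite{LWZ} proved equality for all finite graphs, which settles the first of these conjectures. They also proved it for countable graphs with countable automorphism group, and they showed that $D_\ell(G)\le D(G)+1$ when $G$ is connected and locally finite and $D(G)$ is finite.

For finite graphs, then, the worst lists of each size are understood. This gives no information about an assignment in which even one list has fewer than $D(G)$ colors. We treat such assignments for the products studied in~\cite{FFJW}, and show that an evident necessary condition is very nearly sufficient.

\section{Results}

The value of $D(K_n\Box K_m)$ was found by Imrich, Jerebic and Klav\v zar~\cite{IJK} and by Fisher and Isaak~\cite{FI}. For $n<m$, the largest $m$ for which $k$ colors suffice is about $k^n-\log_k n$. The two earlier results on lists that concern us are the following.

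\begin{theorem}[\cite{FFJW}]\label{thm:FFJW}
If $n<m\le k^n\bigl(1-\frac{\log_{1.09}n}{\sqrt{2n}}\bigr)$, then $D_\ell(K_n\Box K_m)\le k$.
\end{theorem}

\begin{theorem}[\cite{LWZ}]\label{thm:LWZ}
Every finite graph $G$ satisfies $D_\ell(G)=D(G)$.
\end{theorem}

Throughout this section, $k\ge2$, $2\le n<m$, and $H$ is a connected graph on $[n]=\{1,\dots,n\}$. As in~\cite{FFJW}, we arrange the vertices $v_{i,j}$ of $H\Box K_m$ in an $n\times m$ array whose rows are the copies of $K_m$ and whose columns are the copies of $H$. The rows are the only $m$-cliques, and the columns are the components that remain when the edges in the rows are deleted. Hence $\Aut(H\Box K_m)=\Aut(H)\times S_m$.

A permutation $g\in S_n$ acts on vectors of length $n$ by $(gx)_i=x_{g^{-1}(i)}$. A set of vectors is \textit{asymmetric} if no nontrivial element of $\Aut(H)$ maps it to itself. Thus a coloring of $H\Box K_m$ is distinguishing exactly when the color vectors of its columns are distinct and form an asymmetric set.

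Let $Q=\{0,\dots,k-1\}^n$, and let $s=s(H,k)$ be the least size of an asymmetric subset of $Q$. By Lemma~\ref{lem:sizes} below, $D(H\Box K_m)\le k$ if and only if $m\le k^n-s$, and
$$s(H,k)\le s(K_n,k)\in\bigl\{\CL{\log_k n},\ \CL{\log_k n}+1\bigr\}.$$

Given a list assignment $L$, the \textit{box} of column $j$ is the set $\cB_j=L(v_{1,j})\times\dots\times L(v_{n,j})$ of its possible color vectors. Write $\cB_J=\bigcup_{j\in J}\cB_j$. Borrowing a term from matching theory~\cite{LP}, we define the \textit{surplus} of $L$ to be
$$\sigma(L)=\min_{\emptyset\ne J\subseteq[m]}\bigl(|\cB_J|-|J|\bigr).$$
By Hall's theorem, the columns can receive distinct vectors if and only if $\sigma(L)\ge0$. This condition is therefore necessary for a distinguishing $L$-coloring. Our main theorem is an approximate converse with the best possible constant.

\begin{theorem}\label{thm:main}
Let $L$ be a list assignment on $H\Box K_m$ in which every list has at least $k$ colors. If
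$$\sigma(L)\ge s(H,k),$$
then $H\Box K_m$ has a distinguishing $L$-coloring. For every $H$ and $k$, the statement becomes false if $s(H,k)$ is replaced by a smaller integer.
\end{theorem}

The hypothesis is often easy to check.

\begin{corollary}\label{cor:main}
Suppose that every list has at least $k$ colors. Each of the following conditions guarantees a distinguishing $L$-coloring of $H\Box K_m$.
\begin{enumerate}
\item[(a)] No vector belongs to the boxes of more than $k^n-s$ columns.
\item[(b)] $\prod_{i=1}^n|L(v_{i,j})|\ge j+s$ for every $j\in[m]$.
\item[(c)] $m\le k^n+k^{n-1}-s$, and no box of size $k^n$ is shared by more than $k^n-s$ columns.
\end{enumerate}
\end{corollary}

If $m\le k^n-s$, then (a) holds automatically. This special case is the sharp form of Theorem~\ref{thm:FFJW}, and it is exactly what Theorem~\ref{thm:LWZ} gives for these graphs. The new content is the range $m>k^n-s$, where no distinguishing $k$-coloring exists. For instance, if $k^n-s<m\le k^n$, then Theorem~\ref{thm:LWZ} needs all $nm$ lists to have more than $k$ colors. By (b), it is enough that $s$ lists do, provided that they lie in different columns.

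We prove two further results in the appendices. The first is Conjecture~2 of~\cite{FFJW}. That paper proves the case $k=2$ and a bound of order $k^{n+1}/n^{1/4}$ for larger $k$.

\begin{theorem}\label{thm:multi}
Let $L_1,\dots,L_n$ be sets of size $k$. Every coefficient of the polynomial $\prod_{i=1}^n\sum_{a\in L_i}y_a$ is at most the balanced $k$-multinomial coefficient $\binom{n}{\CL{n/k},\dots,\FL{n/k}}$.
\end{theorem}

The second shows that Theorem~\ref{thm:LWZ} does not extend to all graphs. Thus Question~\ref{q:FFG} has a positive answer once infinite graphs are allowed.

\begin{theorem}\label{thm:infinite}
There is a connected graph $G$ with $2^{\aleph_0}$ vertices such that $D(G)=2<D_\ell(G)$.
\end{theorem}

The proof of Theorem~\ref{thm:main} does not rely on Theorems~\ref{thm:FFJW} and~\ref{thm:LWZ}. It starts with the possible sizes of asymmetric sets. For $H=K_n$ the next lemma is essentially in~\cite{FI,IJK}, and the use of complements, transposes and distinct color counts follows~\cite{FI}.

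\begin{lemma}\label{lem:sizes}
The set $Q$ has an asymmetric subset of size $t$ if and only if $s\le t\le k^n-s$. Moreover, $s\le n-1$ and $\CL{\log_k n}\le s(K_n,k)\le\CL{\log_k n}+1$.
\end{lemma}

\begin{proof}
A subset of $Q$ and its complement have the same stabilizer, which gives the ``only if'' part. We next prove the following statement.
\begin{quote}
$(*)$ If $n-1\le t\le k^n-n+1$, then some $t$-subset of $Q$ has trivial stabilizer in $S_n$.
\end{quote}
We may assume that $t\le k^n/2$. Let $\mathcal C$ consist of the $n-1$ nonconstant vectors of the form $(1,\dots,1,0,\dots,0)$. Regard $Q$ as $\mathbb Z_k^n$, and split it into the $k^{n-1}$ cosets of the subgroup of constant vectors. Since $k^{n-1}\ge2(n-1)$, at least half of the cosets miss $\mathcal C$, and the subgroup is one of them. Hence we can form a set $\mathcal D$ of size $t-n+1$, disjoint from $\mathcal C$, out of whole cosets and constant vectors. The number of members of $\mathcal D$ with a $1$ in position $i$ does not depend on $i$. For $\mathcal C\cup\mathcal D$ these $n$ numbers are therefore distinct. This proves $(*)$, and in particular $s\le n-1$.

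Let $\cA$ be asymmetric with $|\cA|<n-1$. Vectors in $Q$ have at least $n+1$ different coordinate sums, so we can add to $\cA$ a vector whose sum does not occur in $\cA$. The larger set is again asymmetric. Thus all sizes from $s$ to $n-1$ occur, and $(*)$ and complementation supply the rest.

Finally, for $H=K_n$, an asymmetric $t$-set is the set of columns of an $n\times t$ matrix fixed by no nontrivial pair of row and column permutations. The rows of such a matrix are distinct, so $n\le k^t$. If $t=\CL{\log_k n}+1$, then $t-1\le n\le k^{t-1}\le k^t-t+1$. So $(*)$, with $n$ and $t$ exchanged, provides the transpose of such a matrix.
\end{proof}

When the surplus is very large, a direct construction works. It uses the two devices of~\cite[Lemma~4]{FFJW}, distinct sums and comparison with the diagonal, with the roles of rows and columns exchanged. From now on the colors in the lists are integers in $[r]$.

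\begin{lemma}\label{lem:large}
If all lists have at least two colors and $\sigma(L)\ge3\cdot2^{n-2}$, then $H\Box K_m$ has a distinguishing $L$-coloring.
\end{lemma}

\begin{proof}
Color $v_{n,1}$ and $v_{1,1},\dots,v_{n-1,n-1}$ arbitrarily. For $1\le i<j\le n$, give $v_{i,j}$ a color different from that of $v_{i,i}$. However we continue, the first $n$ columns will have distinct vectors. Keep two colors in the list of each uncolored vertex of these columns. The number of vectors that can still appear in the first $n$ columns is
$$2^{n-2}+\sum_{j=2}^{n-1}2^{n-j}+2=3\cdot2^{n-2}\le\sigma(L).$$
Hall's condition survives the deletion of these vectors. We can therefore give the other $m-n$ columns distinct vectors that avoid them.

Row $i$ now has $i-1$ uncolored vertices. Switching them one at a time from the smaller color to the larger produces $i$ different row sums. So we can complete the rows in order, giving each a sum different from all earlier ones. The $m$ vectors obtained are distinct, and no nontrivial element of $S_n$ preserves the set they form.
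\end{proof}

The main step is to place an asymmetric set inside a box so that it stays asymmetric together with arbitrary vectors chosen beforehand. Fix $k$-sets $L_1,\dots,L_n\subseteq[r]$. Let $T:Q\to L_1\times\dots\times L_n$ be the bijection for which $T(v)_i$ is the $(v_i+1)$st smallest element of $L_i$. In general $T$ does not commute with permutations. The next lemma controls this failure.

\begin{lemma}\label{lem:rank}
There is a function $\rho:Q\to\mathbb N$ with the following property. Suppose that $u,v,w\in Q$ and $g\in S_n$ satisfy $gT(w)=T(u)$ and $gw=v$. If $u=v$, then $\rho(w)=\rho(u)$. If $u\ne v$, then $\rho(w)<\max\{\rho(u),\rho(v)\}$.
\end{lemma}

\begin{proof}
For $w\in Q$ and $a\in[r]$, put
$$C_a(w)=\{i:T(w)_i=a\},\qquad N_a(w)=|C_a(w)|,\qquad \Sigma_a(w)=\sum_{i\in C_a(w)}w_i.$$
The \textit{signature} of $w$ is the sequence $(N_1(w),-\Sigma_1(w),\dots,N_r(w),-\Sigma_r(w))$. List the distinct signatures in increasing lexicographic order, and let $\rho(w)$ be the position of the signature of $w$.

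Let $u,v,w,g$ be as in the statement. Then $C_a(u)=g(C_a(w))$ for every $a$, so
\begin{equation}\label{eq:sig}
N_a(w)=N_a(u)\qquad\text{and}\qquad\Sigma_a(w)=\sum_{i\in C_a(u)}v_i.
\end{equation}
If $u=v$, this shows that $w$ and $u$ have the same signature.

Suppose that $u\ne v$, and let $a$ be the least color with $C_a(u)\ne C_a(v)$. For $a'<a$, the vectors $u$ and $v$ agree on $C_{a'}(u)=C_{a'}(v)$. By~\eqref{eq:sig}, the signatures of $u$, $v$ and $w$ then have the same first $2(a-1)$ entries. For each $i\in C_a(u)$, the choice of $a$ gives $T(v)_i\ge a=T(u)_i$, and hence $v_i\ge u_i$.

If one of these inequalities is strict, then~\eqref{eq:sig} gives $N_a(w)=N_a(u)$ and $\Sigma_a(w)>\Sigma_a(u)$, so $\rho(w)<\rho(u)$. Otherwise $C_a(u)$ is a proper subset of $C_a(v)$. Then $N_a(w)<N_a(v)$, so $\rho(w)<\rho(v)$.
\end{proof}

We write $\one_{\mathcal X}$ for the indicator function of a set $\mathcal X$. A permutation $g$ \textit{preserves} a function $f$ on $[r]^n$ if $f(gx)=f(x)$ for all $x$.

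\begin{lemma}\label{lem:transfer}
Let $\Gamma\le S_n$, let $\cA\subseteq Q$, and let $b:[r]^n\to\mathbb R$ be any function. There is an $h\in\Gamma$ such that every element of $\Gamma$ that preserves $b+\one_{T(h\cA)}$ maps $h\cA$ to itself.
\end{lemma}

For $|\cA|=1$ and $b=0$, this is the finite case of the stabilizer transfer theorem of Lei, Wang and Zhao~\cite[Theorem~1.1]{LWZ}, from which Theorem~\ref{thm:LWZ} follows. The idea of applying $T$ to a suitable translate is theirs, and they find the translate by maximizing a convex potential. To handle general $\cA$ and $b$, we use Lemma~\ref{lem:rank} to build an invariant pairing. We then sum it around a cycle, as in the notion of cyclic monotonicity~\cite{Rock}, and the function $b$ cancels.

\begin{proof}
Fix $M>k^{2n}\,n!$. For $x\in[r]^n$ and $v\in Q$, define
$$\kappa(x,v)=\begin{cases}M^{\rho(w)}&\text{if $(x,v)=(gT(w),gw)$ for some $g\in S_n$ and $w\in Q$,}\\ 0&\text{otherwise.}\end{cases}$$
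This is well defined by the case $u=v$ of Lemma~\ref{lem:rank}. Clearly $\kappa(gx,gv)=\kappa(x,v)$ for all $g\in S_n$. The definition and the other case of Lemma~\ref{lem:rank} give
\begin{equation}\label{eq:kappa}
\kappa(T(v),v)=M^{\rho(v)},\qquad 0\le\kappa(T(u),v)\le M^{\max\{\rho(u),\rho(v)\}-1}\quad\text{for }u\ne v.
\end{equation}
For $\cF,\cF'\subseteq Q$, let
$$\Phi(\cF,\cF')=\sum_{x\in[r]^n}\ \sum_{v\in\cF'}\bigl(b(x)+\one_{T(\cF)}(x)\bigr)\,\kappa(x,v).$$
If $g$ preserves $b+\one_{T(\cF)}$, then the invariance of $\kappa$ gives $\Phi(\cF,g\cF)=\Phi(\cF,\cF)$.

Suppose that the lemma fails. Then for every $\cF$ in the $\Gamma$-orbit of $\cA$, there is an $\cF'\ne\cF$ in this orbit with $\Phi(\cF,\cF')=\Phi(\cF,\cF)$. Iterating, we find distinct sets $\cF_1,\dots,\cF_p$, with $2\le p\le n!$, such that $\Phi(\cF_j,\cF_j)-\Phi(\cF_j,\cF_{j+1})=0$ for all $j$, where $\cF_{p+1}=\cF_1$. Add these $p$ equations. The terms containing $b$ telescope to zero, which leaves
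\begin{equation}\label{eq:cycle}
\sum_{u,v\in Q}\kappa(T(u),v)\,d(u,v)=0,\qquad\text{where}\quad d(u,v)=\sum_{j=1}^p\one_{\cF_j}(u)\bigl(\one_{\cF_j}(v)-\one_{\cF_{j+1}}(v)\bigr).
\end{equation}

Let $Z$ be the nonempty set of vectors that lie in some but not all of the $\cF_j$. If $v\notin Z$, every term of $d(u,v)$ is zero. If $u\notin Z$, the first factor is constant and the sum telescopes to zero. So only pairs $u,v\in Z$ contribute to~\eqref{eq:cycle}. We always have $|d(u,v)|\le p$. For $v\in Z$, the number $d(v,v)$ counts the indices $j$ with $v\in\cF_j\setminus\cF_{j+1}$, so it is at least $1$. Let $R$ be the maximum of $\rho$ on $Z$. By~\eqref{eq:kappa}, the sum in~\eqref{eq:cycle} is at least
$$M^R-k^{2n}\,p\,M^{R-1}>0,$$
a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sigma=\sigma(L)$, and choose a nonempty $J\subseteq[m]$ with $|\cB_J|=|J|+\sigma$.

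{\bf Case 1:} $|J|<s$. By Lemma~\ref{lem:sizes}, $|J|\le n-2\le2^{n-2}$. Since $|\cB_J|\ge2^n$, we have $\sigma\ge3\cdot2^{n-2}$, and Lemma~\ref{lem:large} applies.

{\bf Case 2:} $|J|\ge s$. If $J'\subseteq[m]\setminus J$, then
$$|\cB_{J'}\setminus\cB_J|=|\cB_{J\cup J'}|-|\cB_J|\ge(|J|+|J'|+\sigma)-(|J|+\sigma)=|J'|.$$
By Hall's theorem, we can give the columns outside $J$ distinct vectors that are not in $\cB_J$. Let $\cW_0$ be the set of these vectors. Deleting any $\sigma$ vectors preserves Hall's condition, so \textit{every} $|J|$-subset of $\cB_J$ can be assigned bijectively to the columns in $J$. It therefore suffices to find a $|J|$-subset of $\cB_J$ whose union with $\cW_0$ is asymmetric.

Take a column in $J$, and choose $k$-subsets $L_1,\dots,L_n$ of its lists. The corresponding map $T$ satisfies $T(Q)\subseteq\cB_J$. Let $t=\min\{|J|,k^n-s\}$. Then $s\le t\le k^n-s$, so Lemma~\ref{lem:sizes} gives an asymmetric set $\cA\subseteq Q$ of size $t$. Because $\sigma\ge s$,
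$$|J|-t=\max\{0,\ |\cB_J|-\sigma-k^n+s\}\le|\cB_J|-k^n.$$
Hence we can choose a set $\cW_1\subseteq\cB_J\setminus T(Q)$ of size $|J|-t$.

Apply Lemma~\ref{lem:transfer} with $\Gamma=\Aut(H)$ and $b=\one_{\cW_0\cup\cW_1}$. For the resulting $h$, the set $\cW_1\cup T(h\cA)$ is a $|J|$-subset of $\cB_J$, and its union with $\cW_0$ has indicator function $b+\one_{T(h\cA)}$. An automorphism of $H$ that preserves this union maps the asymmetric set $h\cA$ to itself, so it is trivial. This completes Case 2.

For sharpness, let $m=k^n-s+1$, so that $m\ge2^n-n+2>n$, and give all vertices the same list of $k$ colors. The surplus is $s-1$, and by Lemma~\ref{lem:sizes} there is no distinguishing $L$-coloring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check that $|\cB_J|\ge|J|+s$ for every nonempty $J$. Each box has at least $k^n$ elements, so we may assume that $|J|>k^n-s$.

Under (a), double counting gives $|\cB_J|\ge|J|\,k^n/(k^n-s)\ge|J|+s$. Under (b), the largest $j\in J$ satisfies $|\cB_j|\ge j+s\ge|J|+s$. Under (c), either some column in $J$ has a list with more than $k$ colors, or two columns in $J$ have different boxes of size $k^n$. Two such boxes share at most $(k-1)k^{n-1}$ vectors. In both cases $|\cB_J|\ge k^n+k^{n-1}\ge m+s$.
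\end{proof}

\section{Open Questions}

Theorem~\ref{thm:main} and Hall's theorem decide every assignment of lists of size at least $k$, except those with $0\le\sigma(L)<s$. In that range the surplus alone cannot decide. Indeed, let $m=k^n-t$ with $0\le t<s$. Identical $k$-lists have surplus $t$ and permit no distinguishing coloring. If instead the $k$-lists are constant along rows and disjoint between rows, then the surplus is still $t$, and any choice of distinct vectors is distinguishing.

\begin{question}
Can one decide in polynomial time whether a given assignment of lists of size at least two on $K_n\Box K_m$ permits a distinguishing coloring?
\end{question}

The graph of Theorem~\ref{thm:infinite} is uncountable and has vertices of infinite degree. The following part of Question~\ref{q:FFG} is not resolved here.

\begin{question}
Does $D_\ell(G)=D(G)$ hold for every countable graph with $D(G)$ finite? Does it hold at least when $G$ is connected and locally finite?
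\end{question}

\appendix
\section{An inequality concerning multinomial coefficients}

This appendix contains the proof of Theorem~\ref{thm:multi}. For a set $S$ of variables, let $e_d(S)$ be the elementary symmetric polynomial of degree $d$ in $S$. We need the following result, which is recalled in this form in~\cite[Section~1]{Griffin}.

\begin{theorem}[\cite{DP,Tanisaki,GP}]\label{thm:GP}
Let $\lambda$ be a partition of $n$, and let $\lambda'_1\ge\dots\ge\lambda'_n\ge0$ be its conjugate. Let $I_\lambda$ be the ideal of $\mathbb Q[x_1,\dots,x_n]$ generated by all $e_d(S)$ with $S\subseteq\{x_1,\dots,x_n\}$ and
$$d>|S|-(\lambda'_{n-|S|+1}+\dots+\lambda'_n).$$
Then $\dim\mathbb Q[x_1,\dots,x_n]/I_\lambda=n!/\prod_i\lambda_i!$.
\end{theorem}

We bound the size of a set of points by passing to the top-degree parts of its equations, a method also used in~\cite{GP}.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
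Assume that the $L_i$ are sets of integers. A nonzero coefficient is the size of the set $X$ of vectors in $L_1\times\dots\times L_n$ whose entries form a given multiset. Let $\mathfrak a$ be the homogeneous ideal generated by $x_1^k,\dots,x_n^k$ and by the elementary symmetric polynomials $e_1,\dots,e_n$ in all $n$ variables.

On $X$, each $e_d$ is constant and each $\prod_{a\in L_i}(x_i-a)$ vanishes. Hence every homogeneous element of $\mathfrak a$ agrees on $X$ with a polynomial of lower degree. By induction on the degree, a monomial basis of the quotient by $\mathfrak a$ spans all polynomial functions on $X$. Every function from the finite set $X$ to $\mathbb Q$ is polynomial, so
$$|X|\le\dim\mathbb Q[x_1,\dots,x_n]/\mathfrak a.$$

Let $\lambda=(\CL{n/k},\dots,\FL{n/k})$ be the balanced partition of $n$ into $k$ parts, with zero parts discarded. By Theorem~\ref{thm:GP}, it remains to show that $I_\lambda\subseteq\mathfrak a$. Take a generator $e_d(S)$ of $I_\lambda$, and put $j=n-|S|$. Since $\lambda'_1+\dots+\lambda'_j=\min\{n,kj\}$, the condition on $d$ reads $d>\min\{n,kj\}-j$. If $kj\ge n$, then $d>|S|$ and $e_d(S)=0$. Otherwise $d>(k-1)j$. Let $z$ be a new variable. Modulo $\mathfrak a$ we have $\prod_{i=1}^n(1+x_iz)\equiv1$ and $(1+x_iz)\sum_{l=0}^{k-1}(-x_iz)^l\equiv1$. Therefore
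$$\prod_{x_i\in S}(1+x_iz)\equiv\prod_{x_i\notin S}\ \sum_{l=0}^{k-1}(-x_iz)^l.$$
The right side has degree at most $(k-1)j$ in $z$. Comparing coefficients of $z^d$ gives $e_d(S)\in\mathfrak a$.
\end{proof}

\section{An infinite graph for which the two numbers differ}

To prove Theorem~\ref{thm:infinite}, we build a permutation group with one generator for each coloring from the lists, and then encode it in a graph. The generators are chosen by Baire category, in the manner of Dixon's construction of free permutation groups~\cite{Dixon}. We use three classical facts.
\begin{enumerate}
\item[(F1)] A product of $2^{\aleph_0}$ separable metric spaces is separable, and each of its regular open sets depends on only countably many coordinates (see~\cite{RS}).
\item[(F2)] A homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra~\cite{Sikorski}. The regular open sets of a space form a complete Boolean algebra, in which finite meets are intersections.
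\item[(F3)] A Borel subset of a product of two Polish spaces is comeager if and only if comeager many of its sections are comeager (the Kuratowski--Ulam theorem~\cite[Theorem~8.41]{Kechris}).
\end{enumerate}

Let $\Omega$ be a countable set with a partition $\Omega_1,\Omega_2,\Omega_3$ and a subset $P$ such that all six sets $\Omega_a\cap P$ and $\Omega_a\setminus P$ are infinite. Give each point of $\Omega_a$ the list $\{1,2,3\}\setminus\{a\}$, and call this assignment $L$. Let $\cM$ be the Polish space of maps $\mu:\Omega\to\Omega$ with $\mu^2=1$, under pointwise convergence. For a coloring $c$ of $\Omega$, let $\tau(c,\mu)$ be the permutation that keeps the monochromatic $2$-cycles of $\mu$ and fixes all other points. It preserves $c$.

Suppose that a countable group $\Lambda$ acts on $\Omega$. For a finite $E\subseteq\Lambda$, a point $x$ is \textit{$E$-free} if the points $ex$ with $e\in E$ are distinct. A set is \textit{large} if it contains infinitely many $E$-free points for every finite $E$. If a finite union of sets is large, then so is one of them. The action is \textit{good} if
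\begin{enumerate}
\item[(i)] $\Omega_a\cap h^{-1}P$ and $\Omega_a\setminus h^{-1}P$ are large for all $a$ and all $h\in\Lambda$, and
\item[(ii)] $hP\ne P$ for all $h\ne1$.
\end{enumerate}
The action of the trivial group is good.

\begin{lemma}\label{lem:generic}
Given a good action of $\Lambda$ and an $L$-coloring $c$ of $\Omega$, extend the action to the free product $\Lambda'=\Lambda*\langle z\mid z^2\rangle$ by letting $z$ act as $\tau(c,\mu)$. For comeager many $\mu\in\cM$, the extended action is good.
\end{lemma}

\begin{proof}
Let $u\mapsto\bar u$ be the homomorphism $\Lambda'\to\Lambda$ that fixes $\Lambda$ and sends $z$ to $1$. Consider a basic open set of $\cM$, which prescribes $\mu$ on a finite $\mu$-invariant set $F$. Let $X$ be large for $\Lambda$. Let $E\subseteq\Lambda'$ be a finite set that contains $1$ and all terminal segments of the reduced forms of its members.

By the pigeonhole principle, $X$ has infinitely many $\bar E$-free points $x$ with the same color sequence $(c(ex))_{e\in\bar E}$. Choose one such point $x_K$ for each coset $K=\Lambda u$ with $u\in E$, in such a way that the sets $\bar Ex_K$ are pairwise disjoint and miss $F$. Define $p(u)=\bar u\,x_{\Lambda u}$ for $u\in E$. Distinct members of one coset have distinct images in $\Lambda$, so $p$ is injective. Also $p(\lambda u)=\lambda p(u)$ whenever $\lambda\in\Lambda$ and $u,\lambda u\in E$. Whenever $u,zu\in E$, the points $p(u)$ and $p(zu)$ have the same color, and we require $\mu$ to exchange them. On the resulting smaller open set, induction on the length of $u$ gives
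$$u\,p(1)=p(u)\in\bar uX\qquad\text{for all }u\in E.$$

For (i), let $h\in\Lambda'$, choose $E$ to contain $h$, and take $X=\Omega_a\cap\bar h^{-1}P$. Then $p(1)$ is an $E$-free point of $\Omega_a\cap h^{-1}P$ outside $F$. The complement of $P$ is handled in the same way. Since $E$ and $F$ can be enlarged to contain any given finite sets, (i) holds on a countable intersection of dense open sets.

For (ii), we need only consider $h\notin\Lambda$. Write $h=h'z\lambda$, where $\lambda\in\Lambda$ and the reduced form of $h'$ does not end in $z$. For each $a$, the set $\Omega_a\cap\lambda P$ is large and has no point of color $a$. So $\lambda P$ meets at least two of the three color classes in large sets, and the same holds for its complement. Hence some color class $X$ meets both in large sets. Carry out the construction with this $X$, taking $E$ to consist of $1$ and the terminal segments of $h'$. Since $z\notin E$, the value of $\mu$ at $p(1)\in X$ is not yet prescribed. Choose $x$ such that $\lambda x\in X\setminus(F\cup p(E))$ and exactly one of $x$ and $p(h')$ lies in $P$. Require $\mu$ to exchange $\lambda x$ and $p(1)$. Then $hx=p(h')$, so $hP\ne P$. Thus each of the countably many conditions in (ii) holds on a dense open set.
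\end{proof}

Lemma~\ref{lem:generic} deals with one coloring at a time. The next lemma deals with $2^{\aleph_0}$ colorings, without assuming the continuum hypothesis.

\begin{lemma}\label{lem:group}
There are a countable set $V$ with lists of size two, a subset $P^*\subseteq V$, and a group $\Gamma$ of $2^{\aleph_0}$ permutations of $V$ with the following properties. Only the identity of $\Gamma$ preserves $P^*$, but every coloring from the lists is preserved by a nontrivial element of $\Gamma$.
\end{lemma}

\begin{proof}
Let $Y$ be the product of $2^{\aleph_0}$ copies of $\cM$. By (F1), it has a countable dense subset $I$. A clopen set $U\subseteq Y$ is determined by $U\cap I$. So (F2) gives a homomorphism $\eta$ from the algebra of all subsets of $I$ to the regular open algebra of $Y$ such that $\eta(U\cap I)=U$ for every clopen $U$.

Let $V=\Omega\times I$ and $P^*=P\times I$, and give $(x,i)$ the list $L(x)$. For a coloring $c$ of $V$ from these lists, put
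$$U(c,x,a)=\eta(\{i\in I:c(x,i)=a\}).$$
For fixed $c$ and $x$, the two sets $U(c,x,a)$ with $a\in L(x)$ are disjoint and open, and their union is dense. For comeager many $y\in Y$, we therefore obtain an $L$-coloring $c^y$ of $\Omega$ by setting $c^y(x)=a$ when $y\in U(c,x,a)$. By (F1), all the sets $U(c,x,a)$ for a given $c$ depend only on a countable set $A(c)$ of coordinates.

Well-order the colorings $c$ so that each has fewer than $2^{\aleph_0}$ predecessors. Recursively choose a coordinate $\alpha(c)$ outside $A(c)$ and outside $A(c')\cup\{\alpha(c')\}$ for all earlier $c'$. Define
$$g_c(x,i)=\bigl(\tau(c(\cdot,i),\,i_{\alpha(c)})\,x,\ i\bigr).$$
Then $g_c$ preserves $c$ and $g_c^2=1$. Let $\Gamma$ be generated by all the $g_c$. It suffices to show that no nonempty word $W$ in these generators, with no two consecutive letters equal, preserves $P^*$.

Let $c_1,\dots,c_q$ be the colorings that occur in $W$, in increasing order, and put $\tau_l(y)=\tau(c_l^y,y_{\alpha(c_l)})$. Only countably many coordinates of $y$ matter here, so we may work in a Polish subproduct. Let $Y_l$ be the Borel set of points $y$ for which $\tau_1(y),\dots,\tau_l(y)$ are defined and give a good action of the free product of $l$ groups of order two. The set $Y_0$ is the whole space. The set $Y_{l-1}$, the permutations $\tau_1(y),\dots,\tau_{l-1}(y)$ and the coloring $c_l^y$ do not depend on the coordinate $\alpha(c_l)$. By Lemma~\ref{lem:generic}, (F3) and induction, every $Y_l$ is comeager.

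Take $y\in Y_q$. Evaluated at $\tau_1(y),\dots,\tau_q(y)$, the word $W$ moves some $x_0\in\Omega$ into or out of $P$. The computation of the image of $x_0$ uses finitely many equalities of the forms $y_{\alpha(c_l)}(x)=x'$ and $c_l^y(x)=a$. Let $I'$ be the set of $i\in I$ that satisfy the corresponding equalities $i_{\alpha(c_l)}(x)=x'$ and $c_l(x,i)=a$. Since $\eta$ preserves finite intersections, $y\in\eta(I')$. Hence $I'$ is nonempty. For $i\in I'$, the word $W$ moves $(x_0,i)$ into or out of $P^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Take $V=\{u_1,u_2,\dots\}$, $P^*$ and $\Gamma$ from Lemma~\ref{lem:group}. For each $\gamma\in\Gamma$ and $j\ge1$, add to $V$ a pair $R_{\gamma,j}$ of adjacent vertices. Join both of them to $\gamma u_j$ and to both vertices of $R_{\gamma,j+1}$. The resulting graph $G$ is connected, and $V$ is its set of vertices of infinite degree.

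The components of $G-V$ are the sets $R_\gamma=\bigcup_jR_{\gamma,j}$. Within $R_\gamma$, the vertices of degree three form $R_{\gamma,1}$, and those at distance $j-1$ from it form $R_{\gamma,j}$. So an automorphism that takes $R_\gamma$ to $R_{\gamma'}$ takes $\gamma u_j$ to $\gamma'u_j$ for all $j$. That is, it acts on $V$ as $\gamma'\gamma^{-1}\in\Gamma$.

Color $P^*$ with $1$ and the rest of $V$ with $2$, and use both colors on each pair. A color-preserving automorphism is trivial on $V$. It therefore fixes each $R_\gamma$, each pair, and each vertex. Since swapping the vertices of a pair is an automorphism, $D(G)=2$.

Now give $V$ the lists of Lemma~\ref{lem:group}, and give every other vertex the list $\{1,2\}$. A coloring with a monochromatic pair is preserved by the swap of that pair. For any other coloring from these lists, choose a nontrivial $g\in\Gamma$ that preserves the colors on $V$. Extend it to $G$ by mapping each $R_{\gamma,j}$ to $R_{g\gamma,j}$ so as to preserve colors. This is a nontrivial color-preserving automorphism, so $D_\ell(G)>2$.
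\end{proof}

\end{document}
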